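\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\T{\mathcal{T}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

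\title{Multiple points of planar Brownian motion with arbitrary drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that no deterministic drift can remove the points of uncountable multiplicity of planar Brownian motion $B$. For every measurable $f:[0,1]\to\R^2$, almost surely $B+f$ has level sets of positive Hausdorff measure in the gauge $\log\log(1/r)/\log(1/r)$, and the corresponding points form a set of Hausdorff dimension $2$. This gauge is optimal. For a Baire typical continuous $f$, it gives finite measure to every level set of $B+f$, so these sets are all smaller than the largest level sets of $B$. In three dimensions, by contrast, a drift can destroy all double points with probability arbitrarily close to one.
\newline
MSC 2020 \emph{subject classifications.} Primary: 60J65; Secondary: 60G17, 28A78.
\end{abstract}

\section{Introduction}

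Throughout, $(B_t)$ is a planar Brownian motion started at the origin and $f:[0,1]\to\R^2$ is a deterministic function. When $f$ is the integral of a square integrable function, the Cameron--Martin theorem transfers every almost sure property of $B$ to $B+f$. For other drifts each property has to be examined separately. Deciding which drifts preserve a given property is one of the open problems listed in the book of M\"orters and Peres~\cite{BM}.

Peres and Sousi~\cite{PS10} showed that a continuous drift cannot lower the Hausdorff dimension of the image or the graph. Charmoy, Peres and Sousi~\cite{CPS} did the same for Minkowski dimension and c\`adl\`ag drifts. Much less is known about self-intersections. By a classical theorem of Dvoretzky, Erd\H{o}s and Kakutani~\cite{DEK}, planar Brownian motion visits some points uncountably often. In the presence of a drift, \cite{PS10} proves that double points exist almost surely if $f$ is H\"older continuous of exponent $1/2$. To our knowledge, even this was not known for a general continuous $f$.

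In this paper we prove the Dvoretzky--Erd\H{o}s--Kakutani theorem for every measurable drift, and we find the exact size of the level sets that survive all drifts. Size is measured as follows.

\begin{definition}
Let $\phi(0)=0$ and
\[
\phi(r)=\frac{\log\log(1/r)}{\log(1/r)}\quad\text{for } 0<r<e^{-e}.
\]
The Hausdorff measure of $E\subseteq\R$ in the gauge $\phi$ is
\[
\HH^\phi(E)=\lim_{\delta\to0}\,\inf\Big\{\sum_i\phi(|I_i|):\ E\subseteq\bigcup_i I_i,\ I_i \text{ intervals},\ |I_i|\le\delta\Big\},
\]
where $|\cdot|$ denotes Lebesgue measure. For $A\subseteq[0,1]$, $x\in\R^2$ and $b>0$ we write
\[
L_A(x)=\{t\in A: B_t+f(t)=x\}\quad\text{and}\quad \T_A(b)=\{x\in\R^2:\HH^\phi(L_A(x))\ge b\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $f:[0,1]\to\R^2$ be Lebesgue measurable and let $A\subseteq[0,1]$ be a measurable set with $|A|>0$. Then, almost surely,
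\[
\dim_H\T_A(b)\ge 2-C_0b\quad\text{for all } b>0.
\]
In particular, almost surely the points $x$ for which $L_A(x)$ has the cardinality of the continuum form a set of Hausdorff dimension $2$.
\end{theorem}

Such points can also be found in any prescribed set of positive dimension.

\begin{theorem}\label{thm:target}
Let $f$, $A$ and $C_0$ be as in Theorem~\ref{thm:main}, let $F\subseteq\R^2$ be a Borel set and let $b>0$. If $0<s<\dim_HF-C_0b$, then with positive probability
\[
\dim_H\big(F\cap\T_A(b)\big)\ge s.
\]
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:target} are proved in Sections~\ref{sec:measure} and~\ref{sec:split}. The known constructions for $f=0$ rely on the path returning near a visited point at every scale. A drift can suppress these returns over long ranges of scales, and it destroys scaling and conformal invariance. We work instead with the conditional expectation of the local time at $x$, given the path on a grid. The planar isoperimetric inequality prevents this quantity from staying concentrated in one time interval as the grid is refined. With probability at least a negative power of the number of scales, it can therefore be split almost without loss, whatever $f$ is. A concentration argument then produces points at which the splitting succeeds infinitely many times.

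Our next result, proved in Section~\ref{sec:typical}, shows that Theorem~\ref{thm:main} is sharp up to the value of $C_0$. Recall that a set is residual if it contains a countable intersection of dense open sets.

\begin{theorem}\label{thm:typical}
For every $f$ in a residual subset of $C([0,1],\R^2)$, almost surely,
\[
\dim_H\T_{[0,1]}(b)\le 2-\frac b2\ \text{ for all } 0<b\le4,\qquad\text{and}\qquad \T_{[0,1]}(b)=\emptyset\ \text{ for all } b>4.
\]
\end{theorem}

\begin{remark}
For $f=0$, Cammarota and M\"orters~\cite{CM} found level sets of positive measure in the gauge $\log\log\log(1/r)/\log(1/r)$, and Zhao and Zhao~\cite{ZZ} recently showed that the exact gauge of the largest level sets is $1/\log(1/r)$. Both gauges are $o(\phi)$. Thus, unlike the dimensions studied in~\cite{CPS,PS10}, the size of the largest level sets can be reduced by a drift. The worst possible loss is a factor of order $\log\log(1/r)$. We do not determine the best constant $C_0$.
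\end{remark}

\begin{remark}
Even for double points, Theorem~\ref{thm:main} fails in $\R^3$. It also fails in the plane if $|A|>0$ is weakened to $\dim_HA=1$. Examples are given in Section~\ref{sec:examples}.
\end{remark}

{\bf Related results.} Points of infinite multiplicity of $B$ were studied further by Le Gall~\cite{LeGall}, and measures carried by them were constructed in~\cite{BBK,AHS,Jego}. A rough drift can change the behaviour of the path drastically: $B+f$ can hit points~\cite{Graversen} and can cover an open set~\cite{APV}. As in the second proof of the 0-1 law for graphs in~\cite{CPS}, we reveal the path through L\'evy's construction. Building a random measure from a martingale of densities goes back to Kahane~\cite{Kahane}, and Shmerkin and Suomala~\cite{SS} combine such martingales with concentration inequalities. The passage from a gradient estimate to a quadratic recursion in Section~\ref{sec:split} is in the spirit of Nash~\cite{Nash}.

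\section{A measure on the multiple points}\label{sec:measure}

Here we derive Theorems~\ref{thm:main} and~\ref{thm:target} from the construction of a random measure, and carry out the construction assuming one lemma, whose proof occupies Section~\ref{sec:split}.

Write $X_t=B_t+f(t)$ and $p_v(z)=(2\pi v)^{-1}e^{-|z|^2/2v}$, and let $\B(x,r)$ be the ball with center $x$ and radius $r$. Let $\D_j$ be the family of intervals $[i32^{-j},(i+1)32^{-j}]\subseteq[0,1]$, $i\in\Z$. We call them the intervals of \emph{level} $j$. Let $\F_j$ be the $\sigma$-field generated by the values of $B$ at their endpoints. A time $t$ is \emph{central at level} $j$ if $\dist(t,32^{-j}\Z)\ge 32^{-j-1}$.

\begin{claim}\label{cl:goodset}
There are a compact set $A'\subseteq A$ of positive measure on which $f$ is continuous, and an integer $j_0\ge2$, such that for all $t\in A'$ and $j\ge j_0$:
\begin{enumerate}
\item[(i)] $\dist(t,32^{-j}\Z)\ge j^{-2}32^{-j}$;
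\item[(ii)] for every integer $r\ge\sqrt j$, the time $t$ is central at no fewer than $7r/8$ of the levels $j,\dots,j+r-1$.
\end{enumerate}
\end{claim}

\begin{proof}[{\bf Proof}]
The times violating (i) for a given $j$ have measure at most $2j^{-2}$. A uniformly chosen time is central at different levels independently, with probability $15/16$ each. By Hoeffding's inequality, the times violating (ii) for given $j$ and $r$ have measure at most $e^{-r/128}$. These bounds are summable over $j$ and $r\ge\sqrt j$, so for large $j_0$ the exceptional times have measure less than $|A|/2$. Apply Lusin's theorem to the rest of $A$.
\end{proof}

Shrinking $A$ only shrinks $\T_A(b)$, so in Sections~\ref{sec:measure} and~\ref{sec:split} we assume that $A=A'$. All levels considered there are at least $j_0$.

Let $J=[u,u']\in\D_j$ and $t\in A\cap J$. The conditional density of $X_t$ given $\F_j$ is
\[
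q_j(t,x)=p_{v_j(t)}\big(x-Y_j(t)\big),
\]
where
\[
Y_j(t)=f(t)+B_u+\frac{t-u}{|J|}(B_{u'}-B_u),\qquad v_j(t)=\frac{(t-u)(u'-t)}{|J|}.
\]
For fixed $t$ and $x$, the sequence $q_j(t,x)$ is a martingale. The \emph{intensity} of $J$ at $x$ is
\[
m_J=m_J(x)=\int_{A\cap J}q_j(t,x)\,dt .
\]
It depends on $B$ only through $B_u$ and $B_{u'}$. Claim~\ref{cl:goodset}(i) gives
\begin{equation}\label{eq:bounds}
\frac{|J|}{2j^2}\le v_j(t)\le|J|\qquad\text{and}\qquad m_J\le j^2 .
\end{equation}
If $S$ is a family of such intervals with disjoint interiors and levels at most $n$, we put $m_S=\sum_{J\in S}m_J$, and we let $S[n]$ be the family of intervals of level $n$ contained in members of $S$. We abbreviate $\{I\}[n]$ to $I[n]$ and write $U_n(x)=m_{\D_n}(x)$. Conditional expectations are always taken to be the explicit Gaussian integrals, so they are defined for every $x$ and are jointly measurable in $x$ and the path.

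The two theorems rest on the following proposition.

\begin{proposition}\label{pro:measure}
Let $\beta\in(0,2]$, and let $\nu$ be a compactly supported measure on $\R^2$ such that $\nu(\B(x,r))\le Kr^\beta$ for some $K$ and all $x$ and $r$. Let $0<w\le1$ and $0<b<\beta/4000$, and set
\[
R_n=\int\min\{U_n(x),n^4\}\,\1(U_n(x)\ge w)\,d\nu(x).
\]
Then for every sufficiently large $n$ there is a random finite measure $\mu$ on the support of $\nu$ such that
\begin{enumerate}
\item[(a)] $\E[\mu(\R^2)]=\E[R_n]$ and $\E[(\mu(\R^2)-R_n)^2]\le1/n$;
\item[(b)] almost surely $\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)<\infty$ for all $0<s<\beta-4000b$;
\item[(c)] almost surely the support of $\mu$ is contained in $\T_A(b/120)$.
\end{enumerate}
\end{proposition}

We first deduce the theorems, with $C_0=120\cdot4000$. We use Frostman's lemma and the fact that a set carrying a non-zero measure of finite $s$-energy has dimension at least $s$; see~\cite[Chapter~8]{Mattila}.

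\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
By monotonicity it is enough to treat a fixed rational $b<2/C_0$. Let $\eta>0$. Choose $\varrho$ with $\int_A\P(|X_t|\ge \varrho)\,dt\le\eta$, and then $w\in(0,1]$ with $\pi \varrho^2w\le\eta$. Apply Proposition~\ref{pro:measure} to Lebesgue measure on $\B(0,\varrho)$, with $\beta=2$ and with $120b$ in place of $b$.

If $s,t\in A$ lie in different intervals of $\D_n$, then $|t-s|\ge n^{-2}32^{-n}$, and $X_s$ and $X_t$ are conditionally independent given $\F_n$. Hence
\[
\E\int q_n(s,x)q_n(t,x)\,dx=p_{|t-s|}(f(t)-f(s))\le\frac1{2\pi|t-s|}.
\]
Such pairs contribute $O(n)$ to $\E\int U_n^2\,dx$. The other pairs contribute at most $n^2$, by~\eqref{eq:bounds} and the identity $\int U_n\,dx=|A|$. This identity also shows that $R_n\le|A|$ and
\[
\E[\,|A|-R_n]\le\E\int_{|x|\ge \varrho}U_n\,dx+\pi \varrho^2w+n^{-4}\,\E\int U_n^2\,dx\le2\eta+O(n^{-2}).
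\]
By (a), for large $n$ we have $\E\big|\mu(\R^2)-|A|\big|\le3\eta$, and so $\P(\mu=0)\le3\eta/|A|$. On the event $\mu\ne0$, parts (b) and (c) give $\dim_H\T_A(b)\ge2-C_0b$. Now let $\eta\to0$.

For the last assertion, note that if $x\in\T_A(b)$, then $L_A(x)$ is compact and uncountable.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:target}}]
Pick $\beta<\dim_HF$ with $s<\beta-C_0b$. Frostman's lemma provides a non-zero measure $\nu$ as in Proposition~\ref{pro:measure} whose support lies in $F$. The function $\E[U_n(x)]=\int_Ap_t(x-f(t))\,dt$ does not depend on $n$, and on the support of $\nu$ it is bounded below by some $w\in(0,1]$. There $\P(U_n(x)\ge w)>0$, so $\E[R_n]>0$ for all $n$. The proposition, with $120b$ in place of $b$, therefore gives a measure $\mu$ that is non-zero with positive probability. Parts (b) and (c) finish the proof.
\end{proof}

The remainder of the section proves Proposition~\ref{pro:measure}. Its main ingredient is the next lemma. It says that intensity up to $2a$ can be passed to a finer level, almost without loss, in portions of size at most $a$. The constants do not depend on $f$, $A$ or $x$.

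\begin{lemma}\label{lem:split}
There are absolute constants $c>0$ and $N$ such that the following holds. Let $n\ge N$, $j_0\le j\le3n/4$ and $1/n\le a\le1$, and put $\epsilon(n,a)=4e^{-can}+1/n$. Then for all $x\in\R^2$ and $S\subseteq\D_j$,
\[
\P\Big(\sum_{J\in S[n]}\min\{m_J,a\}\ \ge\ \min\{m_S,2a\}-\epsilon(n,a)\,a\ \Big|\ \F_j\Big)\ge n^{-61}.
\]
\end{lemma}

\subsection{The construction}

Fix $\beta,\nu,w,b$ as in Proposition~\ref{pro:measure}. Let $n_0=n$ and
\[
n_{k+1}=\lfloor3n_k/2\rfloor,\qquad a_k=w\max\Big\{2^{-k},\frac{\log n_k}{b\,n_k}\Big\},\qquad\epsilon_k=\epsilon(n_k,a_k).
\]
Note that $\epsilon_k\le4n_k^{-cw/b}+1/n_k$. We take $n$ so large that $a_0=w$ and, for all $k$,
\begin{equation}\label{eq:parameters}
\frac{n_k}{n_{k+1}}\le\frac34,\qquad\frac12\le\frac{a_{k+1}}{a_k}\le\frac34,\qquad a_k\ge\frac1{n_k},\qquad\sum_{i\ge1}\epsilon_i\le\frac1{12}.
\end{equation}
We shall increase $n$ finitely many more times, always uniformly in $k$.

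We define inductively when a point $x$ is \emph{alive} at stage $k$. A point alive at stage $k$ comes with $\F_{n_k}$-measurable weights $(w_J)_{J\in\D_{n_k}}$, depending on $x$, such that
\begin{equation}\label{eq:weights}
0\le w_J\le\min\{m_J,a_k\}\qquad\text{and}\qquad\sum_{J\in\D_{n_k}}w_J\le w.
\end{equation}
At stage $0$ the point $x$ is alive if $U_n(x)\ge w$, and then $w_J=w\,m_J/U_n(x)$.

Suppose that $x$ is alive at stage $k$. Going from left to right, cut $\D_{n_k}$ into \emph{blocks} of consecutive intervals, each as long as possible subject to having total weight at most $a_k$. Two successive blocks together weigh more than $a_k$, so there are at most $1+2w/a_k\le3w/a_k$ blocks. For a block $S$ let
\[
w_S=\sum_{J\in S}w_J\qquad\text{and}\qquad Z_S=\sum_{J\in S[n_{k+1}]}\min\{m_J,a_{k+1}\}.
\]
With $\delta_k=\epsilon_{k+1}a_{k+1}$ and $\psi(y)=\min\{1,(y+2)_+\}$, define
\[
\Phi_k(x)=\prod_{\text{blocks } S}\psi\Big(\frac{Z_S-w_S}{\delta_k}\Big).
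\]
The factors are conditionally independent given $\F_{n_k}$. Since $w_S\le\min\{m_S,2a_{k+1}\}$, Lemma~\ref{lem:split} shows that each of them equals $1$ with conditional probability at least $n_{k+1}^{-61}$. As $w/a_k\le bn_k/\log n_k$, for large $n$ we obtain
\begin{equation}\label{eq:cost}
\E[\Phi_k(x)\mid\F_{n_k}]\ge n_{k+1}^{-183w/a_k}\ge e^{-200bn_k}.
\end{equation}
This estimate is what dictates the choice of $a_k$, and hence the gauge $\phi$.

We declare $x$ alive at stage $k+1$ if it is alive at stage $k$ and $\Phi_k(x)>0$. In that case, for each block $S$ and each $J\in S[n_{k+1}]$, we set
\[
w_J=\min\{m_J,a_{k+1}\}\cdot\min\{1,w_S/Z_S\},
\]
with $w_J=0$ if $Z_S=0$. The new weights inside $S$ add up to $\min\{Z_S,w_S\}$, which lies between $w_S-2\delta_k$ and $w_S$. So~\eqref{eq:weights} holds at stage $k+1$, and the total weight drops by at most $6\epsilon_{k+1}w$. By~\eqref{eq:parameters}, the total weight of a point that is alive is always at least $w/2$.

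Finally, define
\[
\rho_0(x)=\min\{U_n(x),n^4\}\1(U_n(x)\ge w),\qquad\rho_{k+1}(x)=\frac{\rho_k(x)\,\Phi_k(x)}{\E[\Phi_k(x)\mid\F_{n_k}]},
\]
with $\rho_{k+1}(x)=0$ if $x$ is not alive at stage $k$, and let $d\mu_k=\rho_k\,d\nu$. For each $x$ the sequence $\rho_k(x)$ is a martingale for $(\F_{n_k})$, and it is positive exactly as long as $x$ is alive.

Put $\Gamma_k=e^{1000bn_k}$. We have $\sum_{i\le k}n_i\le4n_k$ and $1/\delta_k\le n_{k+1}^2$, and for large $n$ also $n^4n_{k+1}^2\le e^{200bn_k}$. Thus~\eqref{eq:cost} has two consequences. First, $\rho_k\le\Gamma_k$. Second, given $\F_{n_k}$, the value $\rho_{k+1}(x)$ is a $\Gamma_k$-Lipschitz function of the vector $(m_J(x))_{J\in\D_{n_{k+1}}}$ in the $\ell^1$ norm.

\begin{lemma}\label{lem:concentration}
If $n$ is large enough, then for every $k$ and every countable Borel partition $\mathcal Q$ of the plane,
\[
\sum_{Q\in\mathcal Q}\E\big[(\mu_{k+1}(Q)-\mu_k(Q))^2\big]\le e^{-\beta n_k}.
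\]
\end{lemma}

\begin{proof}[{\bf Proof}]
For $n_k\le h\le n_{k+1}$ let $M_h(Q)=\E[\mu_{k+1}(Q)\mid\F_h]$. This martingale runs from $\mu_k(Q)$ to $\mu_{k+1}(Q)$. Fix $h<n_{k+1}$ and condition on $\F_h$. Then $M_{h+1}(Q)$ is a function of independent vectors $\zeta_J$, $J\in\D_h$, where $\zeta_J$ lists the values of $B$ at the $31$ points of $32^{-h-1}\Z$ inside $J$.

Let $\rho^J$ be obtained from $\rho_{k+1}$ by replacing $m_{J'}$ with $0$, for all $J'\in J[n_{k+1}]$, in the factor $\Phi_k$ of the numerator. Then $M^J(Q)=\E[\int_Q\rho^J\,d\nu\mid\F_{h+1}]$ does not depend on $\zeta_J$. The Lipschitz bound gives $|\rho_{k+1}-\rho^J|\le\Gamma_k\,m_{J[n_{k+1}]}$, and therefore
\[
|M_{h+1}(Q)-M^J(Q)|\le\Gamma_k\int_Qm_{J[h+1]}\,d\nu .
\]
By the Efron--Stein inequality~\cite[Theorem~3.1]{BLM}, the conditional variance of $M_{h+1}(Q)$ is at most $\sum_J\E[(M_{h+1}(Q)-M^J(Q))^2\mid\F_h]$. Summing over $Q$ yields
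\begin{equation}\label{eq:efron}
\sum_Q\E\big[(M_{h+1}(Q)-M_h(Q))^2\big]\le\Gamma_k^2\sum_{J\in\D_h}\E\Big[\Big(\int m_{J[h+1]}\,d\nu\Big)^2\Big].
\end{equation}
Integrating the growth condition on $\nu$ gives $\int p_v(x-y)\,d\nu(x)\le Kv^{\beta/2-1}$ for all $v$ and $y$. With~\eqref{eq:bounds} this implies
\[
\int m_{J[h+1]}\,d\nu\le64K(h+1)^2\,32^{-\beta h/2}\qquad\text{and}\qquad\sum_{J\in\D_h}\E\int m_{J[h+1]}\,d\nu\le K\int_0^1t^{\beta/2-1}\,dt.
\]
Hence the sum of~\eqref{eq:efron} over $h$ is at most $C(K,\beta)\,n_k^3\,e^{2000bn_k}\,32^{-\beta n_k/2}$. Since $2000b<\beta/2$ and $\frac12\log32>\frac32$, this is less than $e^{-\beta n_k}$ when $n$ is large.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{pro:measure}}]
For continuous $g\ge0$, the integrals $\int g\,d\mu_k$ form a non-negative martingale. As $\nu$ has compact support, almost surely $\mu_k$ converges weakly to a measure $\mu$. We have $\mu_0(\R^2)=R_n$, and Lemma~\ref{lem:concentration} for the trivial partition shows that $\mu_k(\R^2)$ converges in $L^2$. Since $\sum_ke^{-\beta n_k}\le1/n$ for large $n$, this proves (a).

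For (b), let $r\ge n$ be an integer and write $\|\mu_l\|_r^2=\E\sum_Q\mu_l(Q)^2$, the sum being over the squares of a grid of mesh $e^{-r}$. Let $k$ be the first index with $n_k\ge r$, so that $n_k\le3r/2$. In this paragraph constants do not depend on $r$ or $l$. For $l\le k$,
\[
\|\mu_l\|_r^2\le\Gamma_k^2\sum_Q\nu(Q)^2\le Ce^{-(\beta-3000b)r}.
\]
For $l>k$, Lemma~\ref{lem:concentration} and the triangle inequality give
\[
\|\mu_l\|_r\le\|\mu_k\|_r+\sum_{i\ge k}e^{-\beta n_i/2}\le\|\mu_k\|_r+Ce^{-\beta r/2}.
\]
Consequently, for all $l$,
\[
\E\big[(\mu_l\times\mu_l)\{(x,y):|x-y|<e^{-r}\}\big]\le9\|\mu_l\|_r^2\le C'e^{-(\beta-3000b)r}.
\]
Summing over $r$, we see that for $s<\beta-3000b$ the expected $s$-energy of $\mu_l$ is bounded in $l$. Energy is lower semicontinuous under weak convergence, so Fatou's lemma gives (b).

It remains to prove (c). If $y$ is alive at stage $k$, let $\lambda_k^y$ be the measure on $A$ whose density on $A\cap J$ is $(w_J/m_J)\,q_{n_k}(t,y)$ for $J\in\D_{n_k}$. Here weights and intensities are those of $y$, and $0/0=0$. Thus $\lambda_k^y(J)=w_J$, the total mass lies in $[w/2,w]$, and the density is at most $q_{n_k}(t,y)$.

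Let $T$ be an interval. From one stage to the next no block gains mass, and at most two blocks overlap $T$ without being contained in it. So $\lambda^y_{k+1}(T)\le\lambda^y_k(T)+2a_k$. If $|T|\le32^{-n_l}$, then $\lambda_l^y(T)\le2a_l$, and~\eqref{eq:parameters} gives
\begin{equation}\label{eq:frostman}
\lambda^y_k(T)\le2a_l+2\sum_{i\ge l}a_i\le10a_l\qquad\text{whenever $y$ is alive at stage $k\ge l$.}
\end{equation}

Now let $x$ belong to the support of $\mu$. There are $k_i\to\infty$ and $x_i\to x$ such that $x_i$ is alive at stage $k_i$. Along a subsequence, $\lambda_{k_i}^{x_i}$ converges weakly to a measure $\lambda$ on the compact set $A$, of mass at least $w/2$. On $A$ we have $Y_j\to X$ and $v_j\to0$ uniformly. So for each $\eta>0$ the densities of $\lambda_{k_i}^{x_i}$ tend to zero uniformly on $\{t\in A:|X_t-x|>\eta\}$. This set is relatively open in $A$, and hence $\lambda$ is carried by $L_A(x)$.

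The bound~\eqref{eq:frostman} passes to $\lambda$ for open intervals $T$. If $l$ is large and $32^{-n_{l+1}}<|T|\le32^{-n_l}$, then
\[
a_l=\frac{w\log n_l}{b\,n_l}\qquad\text{and}\qquad\phi(|T|)\ge\frac{\log n_{l+1}}{n_{l+1}\log32}\ge\frac{\log n_l}{6n_l}.
\]
Thus $\lambda(T)\le60\,w\,\phi(|T|)/b$ for all short open intervals $T$. The mass distribution principle gives $\HH^\phi(L_A(x))\ge b/120$.
\end{proof}

\section{Splitting the intensity}\label{sec:split}

This section contains the proof of Lemma~\ref{lem:split}. We fix $x$, $n$ and $a\in[1/n,1]$. All levels lie between $j_0$ and $n$. The letter $C$ denotes absolute constants, and $n$ is assumed to exceed a suitable absolute constant.

Let $S$ be a family of intervals with disjoint interiors, possibly of different levels. Given the path outside their interiors, the pieces of $B$ on the members of $S$ are independent Brownian bridges. We write $\P_S$ and $\E_S$ for this conditional law, which depends only on the values of $B$ at the endpoints. Then $\E_S[m_{S[n]}]=m_S$. We also write
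\[
Z_S=\sum_{J\in S[n]}\min\{m_J,a\}.
\]
We begin with crude moment bounds.

\begin{claim}\label{cl:moments}
If $m_S\le3n^2$, then $\E_S[m_{S[n]}^2]\le Cn^6$ and $\E_S[m_{S[n]}^4]\le Cn^{12}$.
\end{claim}

\begin{proof}[{\bf Proof}]
For $J$ of level $h<n$ we have $m_{J[h+1]}\le32n^2$ by~\eqref{eq:bounds}. Since $e^y\le1+y+y^2$ on $[0,1]$,
\[
\E_J\big[\exp(\theta\,m_{J[h+1]})\big]\le\exp\big(\theta(1+32n^2\theta)\,m_J\big)\qquad\text{for }0\le\theta\le1/(32n^2).
\]
Apply this backwards from level $n$, using the independence of the bridges and starting from $\theta=1/(128n^3)$. While $\theta\le1/(64n^3)$, each step multiplies it by at most $1+1/(2n)$, so it stays below $1/(64n^3)$ for $n$ steps. Therefore
\[
\E_S\big[\exp\big(m_{S[n]}/(128n^3)\big)\big]\le\exp\big(m_S/(64n^3)\big)\le e,
\]
which implies both bounds.
\end{proof}

We shall combine the claim with the following consequence of the Cauchy--Schwarz inequality. For a random variable $V\ge0$ and $C\ge1$,
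\begin{equation}\label{eq:persist}
\E[V]\ge y\ \text{ and }\ \E[V^2]\le Cn^6\qquad\text{imply}\qquad\P(V\ge y-n^{-3})\ge n^{-12}/C .
\end{equation}
Indeed, this is trivial if $y\le n^{-3}$, and otherwise $\E[V\1(V\ge y-n^{-3})]\ge n^{-3}$.

The isoperimetric inequality enters through the next claim.

\begin{claim}\label{cl:isoperimetric}
Let $G:\R^2\to[0,\infty)$ be smooth and vanish at infinity, with $\int G\le\alpha$. Let $\zeta$ be a Gaussian vector with any mean and covariance $\sigma^2\mathrm{Id}$. Then for all $y>0$,
\[
\E\big[|\nabla G(\zeta)|^2\big]\ge\Big(\frac{4\pi y}{\alpha}-\frac1{\sigma^2}\Big)\,\E\big[(G(\zeta)-y)_+^2\big].
\]
\end{claim}

\begin{proof}[{\bf Proof}]
We may assume that $\zeta$ has density $\gamma=p_{\sigma^2}$. Put $H=(G-y)_+$ and $g=H\sqrt\gamma$. The function $g$ is Lipschitz with compact support, and $\{g>0\}$ has area at most $\alpha/y$. The Sobolev form of the isoperimetric inequality and the Cauchy--Schwarz inequality give
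\[
4\pi\int g^2\le\Big(\int|\nabla g|\Big)^2\le\frac\alpha y\int|\nabla g|^2 .
\]
On the other hand, integration by parts gives
\[
\int|\nabla g|^2=\int|\nabla H|^2\gamma+\int H^2\Big(\frac{|\nabla\gamma|^2}{4\gamma}-\frac{\Delta\gamma}2\Big)=\int|\nabla H|^2\gamma+\int g(z)^2\Big(\frac1{\sigma^2}-\frac{|z|^2}{4\sigma^4}\Big)dz .
\]
Since $|\nabla H|\le|\nabla G|$, the claim follows.
\end{proof}

For $J\in\D_h$ let $m_J^\circ$ be the integral of $q_h(t,x)$ over those $t\in A\cap J$ that are central at level $h$. We now show that intervals with large central intensity create variance at the next level.

\begin{lemma}\label{lem:variance}
Let $I\in\D_i$, let $\chi:A\to[1/2,1]$ be measurable, and put $M_h=\int_{A\cap I}\chi(t)q_h(t,x)\,dt$. If $i+\sqrt n\le h<n$ and $y\ge n^{-2}$, then
\[
\E_I\big[(M_{h+1}-M_h)^2\big]\ge y\sum_{J\in I[h]}\E_I\Big[\Big(\frac{m_J^\circ}{64}-y\Big)_+^2\Big].
\]
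\end{lemma}

\begin{proof}[{\bf Proof}]
Given $\F_h$, the variable $M_{h+1}$ has mean $M_h$ and is the sum of the independent variables $V_J=\int_{A\cap J}\chi(t)q_{h+1}(t,x)\,dt$, $J\in I[h]$. Fix $J=[u,u']\in I[h]$ that meets $A$, and define
\[
\xi=\frac{2B_{(u+u')/2}-B_u-B_{u'}}{\sqrt{|J|}},\qquad\tau(t)=\frac{\dist(t,\{u,u'\})}{|J|},\qquad G_J(z)=\int_{A\cap J}\chi(t)\tau(t)q_h(t,z)\,dt .
\]
Given $\F_h$, the vector $\xi$ is standard Gaussian, and its covariance with $Y_{h+1}(t)$ is $\sqrt{|J|}\,\tau(t)\,\mathrm{Id}$ for $t\in A\cap J$. Gaussian integration by parts gives $\E[\xi V_J\mid\F_h]=-\sqrt{|J|}\,\nabla G_J(x)$. By Bessel's inequality,
\begin{equation}\label{eq:bessel}
\Var(V_J\mid\F_h)\ge|J|\,|\nabla G_J(x)|^2 .
\end{equation}

Now work under $\P_I$ and condition only on the increment $B_{u'}-B_u$. Then $G_J(z)=G(z-B_u)$ for a fixed function $G$ which satisfies the assumptions of Claim~\ref{cl:isoperimetric} with $\alpha=|J|$. The vector $B_u$ is Gaussian with covariance $\sigma^2\mathrm{Id}$, where $\sigma^2=dd'/(d+d')$ and $d,d'$ are the lengths of the two components of $I\setminus J$. Since $J$ meets $A$ and $|J|\le32^{-\sqrt n}|I|$, Claim~\ref{cl:goodset}(i) gives $d,d'\ge|I|/(2n^2)$. Therefore
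\[
\sigma^2\ge\frac{|I|}{4n^2}\ge n^2|J|\ge\frac{|J|}y .
\]
Claim~\ref{cl:isoperimetric} with $\zeta=x-B_u$ now shows that the $\P_I$-expectation of the right side of~\eqref{eq:bessel} is at least $y\,\E_I[(G_J(x)-y)_+^2]$. At central times $\chi\tau\ge1/64$, so $G_J(x)\ge m_J^\circ/64$. Summing over $J$ completes the proof.
\end{proof}

We call an interval $I$ \emph{heavy} if $m_I>a$, and \emph{light} otherwise. We call it \emph{fertile} if $\P_I(Z_I\ge2a)\ge n^{-18}$. These properties are determined by the values of $B$ at the endpoints of $I$. Put
\[
\ell=\lceil2^{32}/a+n^{2/3}\rceil .
\]
The next lemma is the central step. If a heavy interval is not fertile, then within $\ell$ levels half of its intensity passes, on average, to light intervals.

\begin{lemma}\label{lem:halving}
Let $I\in\D_i$ with $i+\ell\le n$. If $I$ is heavy and not fertile, then there is a level $h$ with $i<h\le i+\ell$ such that
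\[
\E_I\Big[\sum_{J\in I[h]}m_J\1(m_J>a)\Big]\le\frac{m_I}2 .
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
Write $m=m_I$. We first show that for all $i\le h\le n$,
\begin{equation}\label{eq:offdiagonal}
\E_I\Big[\sum_{J,J'\in I[h],\ J\ne J'}m_Jm_{J'}\Big]\le3am .
\end{equation}
By the martingale property and the conditional independence of different intervals, the left side is non-decreasing in $h$, so we take $h=n$. Let $U=m_{I[n]}$ and let $m_*$ be the largest intensity in $I[n]$. The sum in~\eqref{eq:offdiagonal} is at most $U^2-m_*^2$. On the event $Z_I<2a$ we have either $U<2a$ or $U-m_*<a$, and in both cases $U^2-m_*^2\le2aU$. Since $I$ is not fertile, Claim~\ref{cl:moments} gives
\[
\E_I[U^2\1(Z_I\ge2a)]\le(Cn^{12}\cdot n^{-18})^{1/2}\le n^{-2}\le am .
\]
This proves~\eqref{eq:offdiagonal}.

Let $k_*=\lceil4\log_2n\rceil$. Starting at level $i+\lceil\sqrt n\,\rceil$, take successive windows $W_0,\dots,W_{k_*}$ of consecutive levels, with
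\[
\#W_k=\lceil2^{31-k}/a+\sqrt n\,\rceil .
\]
As $n$ is large, they are all contained in $(i,i+\ell\,]$. By Claim~\ref{cl:goodset}(ii), every $t\in A$ is central at a proportion at least $7/8$ of the levels of each window. Define
\[
\theta_k=\frac1{m\,\#W_k}\sum_{h\in W_k}\sum_{J\in I[h]}\E_I\big[(m_J^\circ)^2\big].
\]
By~\eqref{eq:bounds} we have $\theta_k\le n^2$. Assume that the conclusion of the lemma fails. We will show by induction that
\begin{equation}\label{eq:growth}
\theta_k\ge2^ka/16\qquad\text{for }0\le k\le k_* .
\end{equation}
For $k=k_*$ this gives $n^2\ge n^3/16$, a contradiction.

Considering separately the cases $m_J^\circ\ge m_J/2$ and $m_J^\circ<m_J/2$, we see that
\[
m_J\1(m_J>a)\le\frac4a(m_J^\circ)^2+2(m_J-m_J^\circ).
\]
The expectation of $\sum_{J\in I[h]}(m_J-m_J^\circ)$ is the integral of $q_i(t,x)$ over the times in $A\cap I$ that are not central at level $h$. Its average over $h\in W_0$ is thus at most $m/8$. Hence our assumption gives $m/2\le4m\theta_0/a+m/4$, which is~\eqref{eq:growth} for $k=0$.

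Suppose that~\eqref{eq:growth} holds for some $k<k_*$, and consider
\[
V=\frac1{\#W_{k+1}}\sum_{h\in W_{k+1}}\sum_{J\in I[h]}m_J^\circ .
\]
By convexity and~\eqref{eq:offdiagonal},
\begin{equation}\label{eq:upper}
\E_I[V^2]\le m\theta_{k+1}+3am .
\end{equation}
For a lower bound, let $\chi(t)$ be the proportion of levels in $W_{k+1}$ at which $t$ is central, and let $M_h$ be as in Lemma~\ref{lem:variance}. Then $\E[V\mid\F_h]=M_h$ for $i\le h\le\min W_{k+1}$. Apply Lemma~\ref{lem:variance} with $y=\theta_k/256$, which is at least $n^{-2}$ by~\eqref{eq:growth}. We have $(z-y)_+^2\ge z^2-2yz$ for $z\ge0$, and $\sum_{J\in I[h]}\E_I[m_J^\circ]\le m$. Therefore
\[
\E_I[V^2]\ge\sum_{h\in W_k}\E_I\big[(M_{h+1}-M_h)^2\big]\ge\#W_k\cdot y\,m\Big(\frac{\theta_k}{64^2}-\frac y{32}\Big)=2^{-21}\,\#W_k\cdot m\,\theta_k^2 .
\]
Together with~\eqref{eq:upper} this yields
\[
\theta_{k+1}\ge2^{-21}\cdot\frac{2^{31-k}}a\cdot\frac{4^ka^2}{256}-3a=(4\cdot2^k-3)a\ge\frac{2^{k+1}a}{16},
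\]
and the induction is complete.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:split}}]
Condition on $\F_j$ and put $z=\min\{m_S,2a\}$. By~\eqref{eq:bounds} we can discard members of $S$, without changing $z$, so that $m_S\le2a+n^2\le3n^2$. From now on we work under $\P_S$.

We explore the subintervals of $S$ as follows. The members of $S$ are \emph{reached}. A reached interval is \emph{active} if it is heavy and not fertile. If $I$ is active and has level $h<n$, then the members of $I[h+1]$ are reached.

Let $H_h$ be the total intensity of the active intervals of level $h$. This is a supermartingale. Suppose that $I$ is active and has level $i\le n-\ell$, and let $h$ be given by Lemma~\ref{lem:halving}. Every active interval in $I[i+\ell]$ lies in a heavy interval of $I[h]$, so the total intensity of these active intervals has $\P_I$-expectation at most $m_I/2$. Thus $\E_S[H_{i+\ell}]\le\frac12\E_S[H_i]$, and
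\begin{equation}\label{eq:remainder}
\E_S[H_n]\le\kappa\,m_S,\qquad\text{where}\quad\kappa=2^{-\lfloor(n-j)/\ell\rfloor}\le2e^{-can}+n^{-2}.
\end{equation}
The last inequality holds with $c=2^{-37}$, because $(n-j)/\ell\ge2^{-36}\min\{an,n^{1/3}\}$.

Let $\LL$ be the family of reached intervals at which the exploration stops. They tile the members of $S$, and each is light, or fertile, or active of level $n$. Let $\G$ be generated by $\LL$ and the values of $B$ at the endpoints of its members. For each possible family $\LL_0$, the event $\LL=\LL_0$ is determined by the values of $B$ at the endpoints of the members of $\LL_0$. So given $\G$, the pieces of the path on the members of $\LL$ are independent Brownian bridges. In particular $m_\LL=\E_S[m_{S[n]}\mid\G]$, so $m_\LL$ has mean $m_S$ and, by Claim~\ref{cl:moments}, second moment at most $Cn^6$.

Let $E$ be the event that $\LL$ contains a fertile interval. If $\P_S(E)\ge n^{-13}$, then $\P_S(Z_S\ge2a)\ge n^{-31}$ and we are done. Otherwise $\E_S[m_\LL\1_E]\le(Cn^6\cdot n^{-13})^{1/2}\le n^{-3}$. By~\eqref{eq:remainder}, the total intensity $V$ of the light members of $\LL$ then satisfies
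\[
\E_S[V]\ge(1-\kappa)m_S-n^{-3}\ge z-2\kappa a-n^{-3}.
\]
Since $V\le m_\LL$, it follows from~\eqref{eq:persist} that
\begin{equation}\label{eq:light}
\P_S\big(V\ge z-2\kappa a-2n^{-3}\big)\ge n^{-12}/C .
\end{equation}

Now condition on $\G$. Going from left to right, divide the light members of $\LL$ into groups, each as long as possible subject to having total intensity at most $a$. Keep the first four groups, or all of them if there are fewer. Two successive groups have total intensity more than $a$, so the groups we keep have total intensity at least $\min\{V,2a\}$. By Claim~\ref{cl:moments} and~\eqref{eq:persist}, each such group $S'$ satisfies $m_{S'[n]}\ge m_{S'}-n^{-3}$ with conditional probability at least $n^{-12}/C$, independently of the others. When this happens,
\[
Z_{S'}\ge\min\{m_{S'[n]},a\}\ge m_{S'}-n^{-3}.
\]
Combining this with~\eqref{eq:light}, we get
\[
\P_S\big(Z_S\ge z-2\kappa a-6n^{-3}\big)\ge n^{-60}/C^5\ge n^{-61}.
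\]
Finally $2\kappa a+6n^{-3}\le(4e^{-can}+8n^{-2})a\le\epsilon(n,a)\,a$, since $a\ge1/n$.
\end{proof}

\section{Level sets for a typical drift}\label{sec:typical}

We now turn to Theorem~\ref{thm:typical}. The idea is that a fast zigzag in one coordinate makes quick returns unlikely, so that $n$ separated visits to a point cost about $n^{-n/2}$ rather than $e^{-cn}$. Fast zigzags also underlie the example in~\cite[Section~5]{CPS}, and covering a level set by delayed visits follows~\cite{CM}.

Let $g:[0,\infty)\to\R^2$ be a Lipschitz function and let $0<\alpha\le1$. For $r\in(0,e^{-e})$ so small that the Lipschitz constant of $g$ is at most $1/(2r)$, define
\[
g_r(t)=g(t)+\big(\dist(t/r,2\alpha\Z),\,0\big).
\]
Then $\|g_r-g\|_\infty\le\alpha$ and $g_r$ is $(2/r)$-Lipschitz. For $y\in\R^2$ let $\tau_1$ be the first time $t\ge0$ with $|B_t+g_r(t)-y|\le2r$, and let $\tau_{i+1}$ be the first such time $t\ge\tau_i+r$. Put $N(y)=\#\{i:\tau_i\le1\}$.

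\begin{lemma}\label{lem:visits}
There is an absolute constant $C$ such that for all $y\in\R^2$ and all integers $n\ge1$,
\[
\P(N(y)>n)\le\Big(\frac C{\alpha\sqrt n}\Big)^n .
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
Fix $t\ge0$ and write $\pi(s)=\P(|B_s+g_r(t+s)-g_r(t)|\le7r)$. The first coordinate of $g_r$ is monotone, with speed at least $1/(2r)$, on successive intervals of length $\alpha r$. So during a time interval of length $\sigma\ge r$, it spends time at most
\[
\Big(\frac\sigma{\alpha r}+2\Big)28r^2\le\frac{84\,\sigma r}\alpha
\]
in any given interval of length $14r$. For $s\in[\sigma,2\sigma]$, the density of the first coordinate of $B_s$ is at most $\sqrt2$ times the $N(0,2\sigma)$ density, and the density of the second coordinate is at most $\sigma^{-1/2}$. By Fubini's theorem,
\[
\int_\sigma^{2\sigma}\pi(s)\,ds\le\frac{14r}{\sqrt\sigma}\cdot\sqrt2\cdot\frac{84\,\sigma r}\alpha .
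\]
Summing over $\sigma=r,2r,4r,\dots$ gives $\int_r^{2u}\pi(s)\,ds\le Cr^2\sqrt u/\alpha$ for all $u\ge r$, uniformly in $t$.

With conditional probability bounded below by an absolute constant, $B$ moves by at most $r$ during $[\tau_{i+1},\tau_{i+1}+r^2]$. In that case $B+g_r$ stays, throughout this interval, within $7r$ of its position at time $\tau_i$. Applying the strong Markov property at $\tau_{i+1}$ and at $\tau_i$, we deduce that on $\{\tau_i<\infty\}$,
\[
\P\big(\tau_{i+1}-\tau_i\le u\ \big|\ (B_t)_{t\le\tau_i}\big)\le\frac C{r^2}\,\sup_{t\ge0}\int_r^{2u}\pi(s)\,ds\le\frac{C'\sqrt u}\alpha\qquad\text{for }u\ge r.
\]
For $u<r$ the probability is zero. Integrating against $ne^{-nu}\,du$ gives $\E[e^{-n\tau_{i+1}}]\le C'(\alpha\sqrt n)^{-1}\E[e^{-n\tau_i}]$. The lemma follows because $\P(\tau_{n+1}\le1)\le e^n\,\E[e^{-n\tau_{n+1}}]$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:typical}}]
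Call $(g,\alpha,r)$ a \emph{$k$-good} triple if $r<1/k$ and, with probability at least $1-2^{-k}$,
\begin{equation}\label{eq:count}
\#\{y\in r\Z^2:N(y)>b/\phi(r)\}\le r^{-2+b/2-1/k}\qquad\text{for all } b\in\{1/k,2/k,\dots,5\}.
\end{equation}
Fix $g$, $\alpha$ and $k$, and let $r\to0$. Lemma~\ref{lem:visits} with $n=\lfloor b/\phi(r)\rfloor$ gives $\P(N(y)>b/\phi(r))\le r^{b/2+o(1)}$, uniformly in $y$. With probability tending to one, $N(y)=0$ whenever $|y|>\log(1/r)$. By Markov's inequality, the triple is $k$-good for all small $r$.

Let $O_k\subseteq C([0,1],\R^2)$ be the union, over all $k$-good triples, of the open balls of radius $r$ around $g_r|_{[0,1]}$. It is open, and it is dense because Lipschitz functions are dense and $\alpha$ is arbitrary. Let $f\in\bigcap_kO_k$, and for each $k$ choose a $k$-good triple whose ball contains $f$. Denote its radius by $r_k$ and its visit counts by $N_k$. By the Borel--Cantelli lemma, almost surely~\eqref{eq:count} holds for these triples for all large $k$.

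Given $x$, let $y_k$ be a nearest point of $r_k\Z^2$. Every $t\in L_{[0,1]}(x)$ satisfies $|B_t+g_{r_k}(t)-y_k|\le2r_k$, so $L_{[0,1]}(x)$ is covered by $N_k(y_k)$ intervals of length $r_k$. Let $0<b'<\min\{b,5\}$. If $x\in\T_{[0,1]}(b)$, it follows that $N_k(y_k)>b'/\phi(r_k)$ for all large $k$. Rounding $b'$ down to a multiple of $1/k$ in~\eqref{eq:count}, we obtain
\[
\T_{[0,1]}(b)\subseteq\bigcup_l\bigcap_{k\ge l}E_k,
\]
where for large $k$ the set $E_k$ is a union of at most $r_k^{-2+b'/2-2/k}$ balls of radius $r_k$. If $b\le4$, this gives $\dim_H\T_{[0,1]}(b)\le2-b'/2$, and we let $b'\uparrow b$. If $b>4$, we take $b'>4$, and then $E_k$ is empty for all large $k$.
\end{proof}

\section{Examples}\label{sec:examples}

Brownian motion in $\R^3$ has double points, and by~\cite{PS10} they survive any H\"older drift of exponent $1/2$. They do not survive all drifts.

\begin{example}
In this example $B$ is a Brownian motion in $\R^3$. Identify the base $8$ digits with the points of $\{0,1\}^3$, and let $e_n(t)$ be the $n$-th digit of $t$. We use terminating expansions where possible, except that all digits of $1$ equal $7$. The function
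\[
f(t)=\sum_{n\ge1}(2/5)^ne_n(t)
\]
is c\`adl\`ag. If the digits of $s$ and $t$ first differ at place $n$, then $|t-s|\le8^{1-n}$ and $|f(t)-f(s)|\ge\frac13(2/5)^n$. Hence $|f(t)-f(s)|\ge\frac2{15}|t-s|^\gamma$, where $\gamma=\log(5/2)/\log8<1/2$. Almost surely $B$ is H\"older continuous of exponent $\gamma$ on $[0,1]$. Therefore
\[
\P(B+Mf\text{ is injective on }[0,1])\to1\qquad\text{as }M\to\infty .
\]
\end{example}

In the plane the same can be arranged on a set of times of full dimension.

\begin{example}
Let $\delta_n=4^{-n}(n+1)^{-6}$ and $s_n=2^{-n}(1+\frac1{n+1})$, and fix a bijection $z:\{0,1,2,3\}\to\{0,1\}^2$. Let $A$ consist of the numbers $t$ below, where $e_n\in\{0,1,2,3\}$, and define $f$ on $A$ by the second formula:
\[
t=\sum_{n\ge1}\frac{e_n}3(\delta_{n-1}-\delta_n),\qquad f(t)=\sum_{n\ge1}z(e_n)(s_{n-1}-s_n).
\]
The set $A$ is a Cantor set whose $n$-th generation consists of $4^n$ disjoint intervals of length $\delta_n$. Giving each of them mass $4^{-n}$ shows that $\dim_HA=1$. The function $f$ is continuous on $A$, and we extend it continuously to $[0,1]$.

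If the digits of $t,t'\in A$ first differ at place $n$, then $|t-t'|\le\delta_{n-1}$ and
\[
|f(t)-f(t')|\ge s_{n-1}-2s_n=\frac{2^{1-n}}{n(n+1)} .
\]
By L\'evy's modulus of continuity, $|B_t-B_{t'}|\le K2^{-n}n^{-5/2}$ for all such pairs, with an almost surely finite random constant $K$. So $B+Mf$ is injective on $A$ whenever $M>K$, and the probability of this tends to one as $M\to\infty$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AHS} E.~A\"id\'ekon, Y.~Hu and Z.~Shi. Points of infinite multiplicity of planar Brownian motion: measures and local times. \emph{Ann. Probab.} 48 (2020), 1785--1825.

\bibitem{APV} T.~Antunovi\'c, Y.~Peres and B.~Vermesi. Brownian motion with variable drift can be space-filling. \emph{Proc. Amer. Math. Soc.} 139 (2011), 3359--3373.

\bibitem{BBK} R.~F. Bass, K.~Burdzy and D.~Khoshnevisan. Intersection local time for points of infinite multiplicity. \emph{Ann. Probab.} 22 (1994), 566--625.

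\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CM} V.~Cammarota and P.~M\"orters. On the most visited sites of planar Brownian motion. \emph{Electron. Commun. Probab.} 17 (2012), no.~15, 1--9.

\bibitem{CPS} P.~H.~A. Charmoy, Y.~Peres and P.~Sousi. Minkowski dimension of Brownian motion with drift. arXiv:1208.0586, 2012.

\bibitem{DEK} A.~Dvoretzky, P.~Erd\H{o}s and S.~Kakutani. Points of multiplicity $\mathfrak c$ of plane Brownian paths. \emph{Bull. Res. Council Israel Sect. F} 7 (1958), 175--180.

\bibitem{Graversen} S.~E. Graversen. ``Polar''-functions for Brownian motion. \emph{Z. Wahrsch. Verw. Gebiete} 61 (1982), 261--270.

\bibitem{Jego} A.~Jego. Planar Brownian motion and Gaussian multiplicative chaos. \emph{Ann. Probab.} 48 (2020), 1597--1643.

\bibitem{Kahane} J.-P. Kahane. Positive martingales and random measures. \emph{Chinese Ann. Math. Ser. B} 8 (1987), 1--12.

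\bibitem{LeGall} J.-F. Le~Gall. Le comportement du mouvement brownien entre les deux instants o\`u il passe par un point double. \emph{J. Funct. Anal.} 71 (1987), 246--262.

\bibitem{Mattila} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{BM} P.~M\"orters and Y.~Peres. \emph{Brownian Motion}. Cambridge University Press, 2010.

\bibitem{Nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{PS10} Y.~Peres and P.~Sousi. Brownian motion with variable drift: 0-1 laws, hitting probabilities and Hausdorff dimension. \emph{Math. Proc. Cambridge Philos. Soc.} 153 (2012), 215--234.

\bibitem{SS} P.~Shmerkin and V.~Suomala. Spatially independent martingales, intersections, and applications. \emph{Mem. Amer. Math. Soc.} 251 (2018).

\bibitem{ZZ} Yingyu Zhao and Yunhao Zhao. Hausdorff measures of planar Brownian level sets. arXiv:2611.17002, 2026. Also listed under the title \emph{Angular occupation and level sets of planar Brownian motion}.

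\end{thebibliography}

\end{document}
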